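Claude

*Autonomous unpublished manuscript*

# The Half-Line KPZ Equation Away from the Boundary

**Abstract.** The Laplace transform of the partition function of the half-space log-gamma polymer is known to be a multiple contour integral. Starting from it, we find the distribution of the solution of the KPZ equation on a half-line with narrow wedge initial data, at every time, at every point off the boundary, and for every real boundary parameter. Earlier exact results for this distribution were confined to the boundary point. The answer is an explicit series whose $k$th term is $O(M^k/k!^2)$. As an application we obtain the distribution functions $F_2$ and $F_1^2$ as limits along rays.

## I. Introduction

Barraquand, Borodin and Corwin [4] expressed the Laplace transform of the partition function of the half-space log-gamma polymer as a multiple contour integral. The number of variables grows with the size of the system, and the integrand is not of determinantal form. We start from that integral and obtain the distribution of the solution of the half-line KPZ equation at an arbitrary time and an arbitrary point off the boundary.

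The solution is $\log Z(t,x)$, where $Z$ solves the stochastic heat equation
$$\partial_tZ=\tfrac12\partial_x^2Z+Z\dot W\quad(x>0),\qquad \partial_xZ(t,0)=A\,Z(t,0),\qquad Z(0,\cdot)=\delta_0 .$$
Here $\dot W$ is space-time white noise and $A$ is real. The precise meaning [10, 21] is
$$Z(t,x)=P_t(x,0)+\int_0^t\!\!\int_0^\infty P_{t-s}(x,y)\,Z(s,y)\,W(dy\,ds),$$
where $P_t$ is the heat kernel for this boundary condition. Throughout we write
$$\alpha=A+\tfrac12 .$$

On the whole line the distribution of $Z(t,x)$ was found in [1, 23] from the work of Tracy and Widom on the asymmetric simple exclusion process [24]. There the dependence on $x$ is trivial. On the half-line it is not, and the known exact results are for $x=0$. Formulas at $x=0$ were derived by the replica method in [8, 12, 15, 17], and proved for $A=-1/2$ in [5, 21] and for a range of $A$ in [16]. For $x>0$ the moments are known [6], but they grow too fast to determine the distribution. For the polymer there is also a formula when the endpoint is summed over a half-line [7]. At zero temperature the picture off the boundary is much more complete [2, 11, 22]. To our knowledge the distribution of $Z(t,x)$ has not been found before for any $x>0$.

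We rely on two published results. Take independent weights at the sites $(i,j)$ with $i\ge j\ge1$. Their reciprocals are Gamma variables, of shape $2a>0$ when $i>j$ and $a+\alpha>0$ when $i=j$. For $n\ge m$ let $Z_{n,m}$ be the sum, over up-right paths on these sites from $(1,1)$ to $(n,m)$, of the product of the weights on the path. The first result is that for $\lambda>0$
$$\mathbb E\,e^{-\lambda Z_{n,m}}=\frac1{m!}\int_{L^m}\prod_{i\ne j}\frac1{\Gamma(z_i-z_j)}\prod_{i<j}\frac{\Gamma(-z_i-z_j)}{\Gamma(2a)}\prod_i\lambda^{z_i+a}\,\Gamma(-a-z_i)^m\,\frac{\Gamma(\alpha-z_i)}{\Gamma(\alpha+a)}\left(\frac{\Gamma(a-z_i)}{\Gamma(2a)}\right)^{n-m}dz,\tag{1}$$
where $L$ is the line $\operatorname{Re}z=-a-\frac12$. This is [4, Corollary 6.41] with equal bulk parameters and $z$ replaced by $-z$; the case $n=m$ goes back to [18]. (Infinite contours are oriented upward, and each complex integration includes a factor $1/2\pi i$.)

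The second is a theorem of Wu [25]. If
$$a=\sqrt N,\qquad n=\big\lfloor (Nt+\sqrt N x)/2\big\rfloor,\qquad m=\big\lfloor (Nt-\sqrt N x)/2\big\rfloor,\tag{2}$$
then, as $N\to\infty$,
$$(a-\tfrac12)^{n+m}\,Z_{n,m}\to Z(t,x)\quad\text{in distribution}.\tag{3}$$
We have written the normalization so that the mean tends to $P_t(x,0)$.

To state our formula, define
$$G(z)=u^z\,e^{tz^3/6+xz^2/2-tz/24}\,\Gamma(\alpha-z)$$
and, for $z,w\in\mathbb C^k$,
$$D_k=\det\left[\frac1{z_i-w_j}\right]\det\left[\frac{\pi}{\sin\pi(z_i-w_j)}\right],\qquad 
H_k=\frac{\prod_{i<j}\Gamma(-z_i-z_j)\,\prod_{i\le j}\Gamma(-w_i-w_j)}{\prod_{i,j}\Gamma(-z_i-w_j)} .$$
By a *contour* we mean a graph $C=\{c(y)+iy: y\in\mathbb R\}$ with $c$ Lipschitz and piecewise $C^1$. For $0<\delta<\frac12$ we put $C_\pm=C\pm\delta$.

**Theorem 1.** Let $t>0$, $x>0$, $A\in\mathbb R$ and $\operatorname{Re}u>0$. Choose $C$ and $\delta$ so that
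$$\sup c+\delta<0,\qquad c(0)+\delta<\alpha,\qquad \lim_{|y|\to\infty}c(y)=-x/t .$$
Then
$$\mathbb E\,e^{-uZ(t,x)}=1+\sum_{k=1}^\infty\frac{(-1)^k}{k!^2}\int_{C_-^k}\int_{C_+^k}D_k\,H_k\,\prod_{i=1}^k\frac{G(z_i)}{G(w_i)}\,dz\,dw .\tag{4}$$
Each integral converges absolutely and is independent of the choice of $C$ and $\delta$. The $k$th term is at most $M^k/k!^2$ in absolute value, where $M$ depends on $t,x,A,u$.

If $x/t>-\alpha$, and in particular whenever $A\ge-\frac12$, we may take $C$ to be the vertical line through $-x/t$. As a check on the constants, the residue at $z=w+1$ in the first term gives $-uP_t(x,0)$ when $c(0)<\alpha-1$.

The series is suited to asymptotics. Let $F_1$ and $F_2$ be the GOE and GUE Tracy–Widom distribution functions.

**Theorem 2.** Fix $A\in\mathbb R$ and $v>0$. Then
$$\lim_{t\to\infty}\mathbb P\left(\frac{\log Z(t,vt)+t/24+v^2t/2}{(t/2)^{1/3}}\le s\right)=
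\begin{cases}F_2(s)&\text{if } v>-\alpha,\\ F_1(s)^2&\text{if } v=-\alpha.\end{cases}$$

When $A\ge-\frac12$ the first case covers every ray. When $v<-\alpha$ one expects Gaussian fluctuations. Theorem 1 holds there, but we do not carry out the limit.

The work closest to ours is [4]. It contains a finite series for the polymer with the same factor $H_k$, in which the $w_i$ run over small closed curves. The asymptotics derived from it there, which include the polymer analogue of Theorem 2, are formal. The obstacle is that $H_k$ has of order $k^2$ factors, so that direct estimates give only $e^{O(k^2)}$. The same obstacle occurs in [20]. In two related problems Dimitrov [13] and Dimitrov and Murthy [14] overcame it, for small values of a parameter, by using the decay of a Cauchy determinant.

Our proof rests on the main idea of [24]. A kernel is split in two, and one part is a weighted composition operator. That part may have large norm, but its spectrum is fixed and it can be factored out exactly. What remains is a kernel on two neighboring contours. In [24] the composition is with a dilation, and here it is with $z\to z+1$. As in [24, Lemma 5], we place the two contours on either side of a level curve.

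To this we add two things. We apply the factorization to a whole family of kernels, which lets us carry $H_k$ through it. And we show that on neighboring contours the two determinants in $D_k$ together dominate $H_k$, with no restriction on the parameters of the model. The factorization and this inequality are the subject of the next section.

## II. Preliminaries

Suppose $|c'|\le\kappa$, and let $z\in C_+$ and $w\in C_-$ have imaginary parts $y$ and $y'$. Since $z-w=2\delta+c(y)-c(y')+i(y-y')$,
$$\operatorname{dist}(z-w,\mathbb Z)\ge\frac{\min(2\delta,1-2\delta)}{\sqrt{1+\kappa^2}} .\tag{5}$$
Hence $1/(z-w)=O\big((1+|y-y'|)^{-1}\big)$ and $1/\sin\pi(z-w)=O(e^{-\pi|y-y'|})$.

If $c$ and $\delta$ are varied continuously, the integration variables can be moved one at a time, in small steps, without meeting a pole of $D_k$. So an integral like those in (4) is unchanged, provided the other factors stay analytic and there is no contribution from infinity. This is the argument of [24, Proposition 1].

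For a function $\Phi$ of one variable and a function $S$ of $(z,w)$ we write
$$T_k[\Phi;S]=\frac{(-1)^k}{k!^2}\int_{C_-^k}\int_{C_+^k}D_k\;S\;\prod_{i=1}^k\frac{\Phi(z_i)}{\Phi(w_i)}\,dz\,dw .$$
For $k=0$ this means the value of $S$ with no variables. If $\Phi\in L^2(C_+)$ and $1/\Phi\in L^2(C_-)$, the operator on $L^2(C_+)$ with kernel
$$J(z,z')=\int_{C_-}\frac1{(z-w)\,\Phi(w)}\cdot\frac{\pi\,\Phi(z')}{\sin\pi(z'-w)}\,dw\tag{6}$$
is a product of two Hilbert–Schmidt operators. By the Cauchy–Binet formula,
$$\det(I-J)=\sum_{k\ge0}T_k[\Phi;1].\tag{7}$$
Both determinants in $D_k$ are Cauchy determinants, so
$$D_k=\frac{\prod_{i<j}\theta(z_i-z_j)\,\theta(w_i-w_j)}{\prod_{i,j}\theta(z_i-w_j)},\qquad \theta(\zeta)=\frac{\zeta\sin\pi\zeta}{\pi}=\frac{-1}{\Gamma(\zeta)\,\Gamma(-\zeta)} .\tag{8}$$

In the first two propositions we assume that $c(0)=-a+\frac12$ and that
$$\Phi(z)=\frac{F(z)}{\Gamma(z+a)^m},$$
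where $F$ is analytic and nonzero on and to the left of each of $C_+$ and $L$. Then
$$\varphi(z)=\frac{\Phi(z)}{\Phi(z-1)}=\frac{F(z)}{F(z-1)\,(z+a-1)^m}$$
is analytic on and to the left of $C_+$. We also assume that, as $z\to\infty$:

(i) $\Phi=O(|z|^{-2})$ on $C_+$, and $1/\Phi=O(|z|^{-2})$ on and between $C_--1$ and $C_-$;

(ii) $\Phi$ is bounded on and between $C_+$ and $L$;

(iii) $\varphi=O(|z|^{-2})$ on and to the left of $C_+$.

Define
$$K_1(z,z')=\frac{\varphi(z')}{z-z'+1}\qquad(z,z'\in C_+).$$
Let $B$ be the finite rank kernel given by (6) with $C_-$ replaced by a small counterclockwise circle about $-a$.

**Proposition 1.** We have $I-B=(I+K_1)(I-J)$ and $\det(I+K_1)=1$.

**Proof.** Move the contour in (6) to $C_--1$, as (i) allows. We cross the pole at $w=-a$, which contributes $B$, and the pole at $w=z'-1$, which contributes $K_1$. After the substitution $w\to w-1$ the remaining integral is
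$$-\int_{C_-}\frac{\varphi(w)}{z-w+1}\,\frac1{\Phi(w)}\,\frac{\pi\,\Phi(z')}{\sin\pi(z'-w)}\,dw .$$
Closing $C_+$ to the left and using (iii), we have
$$\int_{C_+}K_1(z,\zeta)\,\frac{d\zeta}{\zeta-w}=\frac{\varphi(w)}{z-w+1}.$$
So the remaining integral is the kernel of $-K_1J$. Thus $J=B+K_1-K_1J$, which is the first statement.

The operator $K_1$ is Hilbert–Schmidt, so the last identity shows that it is trace class. Its kernel is continuous, and for $j\ge1$
$$\operatorname{tr}K_1^j=\int_{C_+^j}\prod_{i=1}^j\frac{\varphi(z_i)}{z_{i-1}-z_i+1}\,dz\qquad(z_0=z_j).$$
We may replace $C_+$ here by $C_+-R$ for any $R>0$. The denominators stay bounded away from zero, and the integral of $|\varphi|$ over $C_+-R$ tends to zero as $R\to\infty$, by (iii). So all the traces vanish and the determinant equals 1. ∎

The next computation is of the kind made in [9].

**Proposition 2.** We have $\det(I-J)=\int_{L^m}d\rho_F$, where $\rho_F$ is the finite complex measure
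$$d\rho_F=\frac1{m!}\prod_{i\ne j}\frac1{\Gamma(z_i-z_j)}\prod_{i=1}^m\Gamma(-a-z_i)^m\,\frac{F(z_i)}{F(-a)}\,dz .$$

**Proof.** By Proposition 1 we have $\det(I-J)=\det(I-B)$. In the definition of $B$ replace $\Gamma(z+a)^m$ by $\prod_j\Gamma(z-\beta_j)$, with distinct real $\beta_1,\dots,\beta_m$ near $-a$. On and between $C_+$ and $L$ this multiplies $\Phi$ by a factor of at most polynomial growth at infinity, which is harmless because of the sine. The operator $B$ depends continuously on the $\beta_j$ in trace norm.

The poles are now simple, so $\det(I-B)$ is the determinant of the $m\times m$ matrix with entries
$$\delta_{jl}-\frac1{\Phi'(\beta_j)}\int_{C_+}\frac{\pi\,\Phi(z)\,dz}{(z-\beta_l)\sin\pi(z-\beta_j)}
=-\frac1{\Phi'(\beta_j)}\int_{L}\frac{\pi\,\Phi(z)\,dz}{(z-\beta_l)\sin\pi(z-\beta_j)} .$$
For the equality we used (ii). Since $\Phi$ vanishes at each $\beta_j$, a pole is crossed only when $j=l$, and its residue is $\Phi'(\beta_j)$.

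Andréief's identity gives
$$\det(I-B)=\frac{(-1)^m}{m!}\int_{L^m}D_m(z,\beta)\prod_i\frac{\Phi(z_i)}{\Phi'(\beta_i)}\,dz .$$
We have $\Phi'(\beta_j)=F(\beta_j)/\prod_{i\ne j}\Gamma(\beta_j-\beta_i)$, so by (8) this equals
$$\frac1{m!}\int_{L^m}\frac{\prod_{i,j}\Gamma(\beta_j-z_i)}{\prod_{i\ne j}\Gamma(z_i-z_j)}\prod_i\frac{F(z_i)}{F(\beta_i)}\,dz .$$
Write $y_i=\operatorname{Im}z_i$. By (ii), Stirling's formula and the inequality
$$\sum_{i<j}|y_i-y_j|\le(m-1)\sum_i|y_i|,\tag{9}$$
the integrand is at most a polynomial times $e^{-\pi\sum|y_i|}$. So we may let all $\beta_j\to-a$. ∎

We turn to $H_k$. For $z_i,w_i$ in the open left half-plane and $s>0$, put
$$p(s)=\sum_{i=1}^k\big(e^{sz_i}-e^{sw_i}\big),\qquad 
Q=\frac12\int_0^\infty\frac{p(s)^2\,ds}{s(1-e^{-s})},\qquad 
\tilde Q=\frac12\int_0^\infty\frac{|p(s)|^2\,ds}{s(1-e^{-s})} .$$
Thus $|Q|\le\tilde Q$. With $\psi=\Gamma'/\Gamma$ we have
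$$\psi'(-\zeta-\zeta')=\int_0^\infty\frac{s\,e^{s(\zeta+\zeta')}}{1-e^{-s}}\,ds .$$
Integrate over $\zeta$ from $w_i$ to $z_i$ and over $\zeta'$ from $w_j$ to $z_j$, and sum over $i$ and $j$. Then do the same with $\zeta'$ running from $\bar w_j$ to $\bar z_j$. The results are
$$e^{Q}=H_k\prod_i\frac{\Gamma(-2z_i)^{1/2}}{\Gamma(-2w_i)^{1/2}},\qquad 
e^{\tilde Q}=\prod_{i,j}\frac{|\Gamma(-z_i-\bar z_j)\,\Gamma(-w_i-\bar w_j)|^{1/2}}{|\Gamma(-z_i-\bar w_j)|},\tag{10}$$
where the square roots are defined by the usual branch of $\log\Gamma$.

To bound $\tilde Q$ we need a fact about Poisson integrals. What matters is that the constant is close to 1.

**Proposition 3.** Let $f$ be the Poisson integral in the left half-plane of $f_0\in L^2(\mathbb R)$. Let $d(y)>0$ have Lipschitz constant at most $\kappa\le\frac14$. Then
$$\int|f(-d(y)+iy)|^2\,dy\le\big(1+O(\sqrt\kappa)\big)\int|f_0(y)|^2\,dy,$$
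with an absolute implied constant.

**Proof.** The operator in question has kernel
$$\Pi(y,y')=\frac1\pi\,\frac{d(y)}{d(y)^2+(y-y')^2}.$$
Split it into the parts where $|y-y'|\le d(y)/\sqrt\kappa$ and $|y-y'|>d(y)/\sqrt\kappa$.

In the first part $|d(y')-d(y)|\le\sqrt\kappa\,d(y)$, so $\Pi(y,y')\le(1+O(\sqrt\kappa))\,\Pi(y',y)$. Its integral in either variable is therefore at most $1+O(\sqrt\kappa)$, and by Schur's test so is its norm.

For fixed $y$ the second part is bounded by a symmetric decreasing function of $y-y'$ with integral $O(\sqrt\kappa)$. Its contribution is thus $O(\sqrt\kappa)$ times the Hardy–Littlewood maximal function of $f_0$, and its norm is $O(\sqrt\kappa)$. ∎

**Proposition 4.** There is an absolute constant $\kappa\in(0,\frac18)$ with the following property. If
$$|c'|\le\kappa,\qquad\delta\le\kappa,\qquad c\le-3\delta,\tag{11}$$
then for all $k$, all $z\in C_+^k$ and all $w\in C_-^k$,
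$$|D_k|\,e^{\tilde Q}\le(2/\delta)^{2k}.$$

**Proof.** We regard the $z_i$ and $w_i$ as charges of opposite signs and smear them, in the manner of Onsager [19]. Let $\omega_\zeta$ be the uniform probability measure on the circle with center $\zeta$ and radius $\delta/2$, and let
$$\nu=\sum_i(\omega_{z_i}-\omega_{w_i}).$$
This measure has total mass zero and is supported where $|\operatorname{Re}\zeta-c(\operatorname{Im}\zeta)|\le2\delta$. Moreover $p(s)=\int e^{s\zeta}\,d\nu(\zeta)$. Its energies in the plane and on the cylinder $\mathbb C/\mathbb Z$ are
$$\mathcal E_1=-\iint\log|\zeta-\zeta'|\,d\nu\,d\nu,\qquad \mathcal E_2=-\iint\log|\sin\pi(\zeta-\zeta')|\,d\nu\,d\nu .$$

The function $\log|\theta|$ is subharmonic, and it is harmonic off $\mathbb Z$. So smearing does not decrease $\log|\theta(z_i-z_j)|$ or $\log|\theta(w_i-w_j)|$. By (5) it does not change $\log|\theta(z_i-w_j)|$. The integral of $\log|\theta(\zeta-\zeta')|$ with both variables on the same circle is $2\log(\delta/2)$. Therefore (8) gives
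$$|D_k|\le(2/\delta)^{2k}\,e^{-(\mathcal E_1+\mathcal E_2)/2}.$$
Since $1/(1-e^{-s})\le1+1/s$, it remains to prove
$$\int_0^\infty|p(s)|^2\,\frac{ds}s\le\mathcal E_1,\qquad X:=\int_0^\infty|p(s)|^2\,\frac{ds}{s^2}\le\mathcal E_2 .\tag{12}$$

By Frullani's formula the first integral equals $-\iint\log|\zeta+\bar\zeta'|\,d\nu\,d\nu$. This is the mutual energy of $\nu$ and its reflection in the imaginary axis. Logarithmic energy is positive definite on measures of total mass zero, so the first inequality follows from the Schwarz inequality.

For the second, define for $\operatorname{Re}\zeta\le0$
$$\Psi(\zeta)=\int_0^\infty\overline{p(s)}\;\frac{e^{s\zeta}-1}{s^2}\,ds,\qquad h=\operatorname{Re}\Psi .$$
Then $\int h\,d\nu=X$. The derivative $\Psi'$ is the Laplace transform of $\overline{p(s)}/s$, so it is bounded and belongs to the Hardy space $H^2$ of the left half-plane. Consequently
$$\int|\Psi'(iy)|^2\,dy=2\pi X,\qquad\int\Psi'(iy)^2\,dy=0 .$$
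Let $h_1$ and $h_2$ be the horizontal and vertical derivatives of $h$, so that $\Psi'=h_1-ih_2$. They are the Poisson integrals of their boundary values, and by the last display each boundary value has squared norm $\pi X$.

We now extend $h$ from the support of $\nu$ to the cylinder. Let $\chi$ be the odd function of period 1 given by
$$\chi(r)=r\ \text{ on }[0,2\delta],\qquad\chi(r)=4\delta-r\ \text{ on }[2\delta,4\delta],\qquad\chi(r)=0\ \text{ on }[4\delta,\tfrac12].$$
Put
$$\hat h\big(c(y)+r+iy\big)=h\big(c(y)+\chi(r)+iy\big).$$
This is a Lipschitz function of period 1, and it equals $h$ on the support of $\nu$. Its horizontal and vertical derivatives are
$$\chi'h_1\qquad\text{and}\qquad h_2+c'(1-\chi')\,h_1 .$$
For each $r$ apply Proposition 3 with $d=-c-\chi(r)$, and then integrate over a period in $r$. Since $|\chi'|\le1$ and $\int_0^1\chi'^2\,dr=8\delta$, we get
$$\int_{\mathbb C/\mathbb Z}|\nabla\hat h|^2\le\big(1+O(\sqrt\kappa)\big)\big(8\delta+(1+2\kappa)^2\big)\,\pi X\le2\pi X$$
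if $\kappa$ is small enough. This fixes $\kappa$.

The potential $U(\zeta)=-\int\log|\sin\pi(\zeta-\zeta')|\,d\nu(\zeta')$ satisfies $-\Delta U=2\pi\nu$ on the cylinder. Because $\nu$ has total mass zero, $U$ is bounded and $\nabla U$ decays exponentially at both ends. Green's formula gives $\int|\nabla U|^2=2\pi\mathcal E_2$ and
$$2\pi X=2\pi\int\hat h\,d\nu=\int_{\mathbb C/\mathbb Z}\nabla\hat h\cdot\nabla U\le(2\pi X)^{1/2}\,(2\pi\mathcal E_2)^{1/2}.$$
This is the second inequality of (12). ∎

From now on $\kappa$ denotes the constant of Proposition 4.

## III. Proof of Theorem 1

Fix $t,x>0$ and $A$, and for the present take $u>0$. Let $a,n,m$ be given by (2), with $N$ large, and set
$$b=a-\tfrac12,\qquad\lambda=u\,b^{n+m}.$$
We shall apply Section II to
$$F_N(z)=\frac{\lambda^z\,\Gamma(a-z)^n\,\Gamma(\alpha-z)}{\Gamma(a)^{n-m}\,\Gamma(-2z)^{1/2}},\qquad\Phi_N(z)=\frac{F_N(z)}{\Gamma(z+a)^m}.$$
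The function $F_N$ is analytic and nonzero in the open left half-plane with $[\alpha,\infty)$ removed. Put $\Phi_\infty(z)=G(z)\,\Gamma(-2z)^{-1/2}$.

We have $(n+m)/a^2\to t$ and $(n-m)/a\to x$. Also
$$\psi(a)=\log b+\frac1{24a^2}+O(a^{-3}),\qquad\psi'(a)\sim\frac1a,\qquad\psi''(a)\sim-\frac1{a^2},\qquad\psi'''(a+O(1))=O(a^{-3}).$$
Expanding $\log\Gamma(a\pm z)$ about $z=0$, we find that
$$\Phi_N/\Phi_\infty\to1\quad\text{uniformly on bounded sets}.\tag{13}$$

A vertical line will not serve as $C$ for finite $N$, because $n>m$ and so $1/\Phi_N$ grows exponentially along it. Instead we follow the curve $|\Phi_N|=1$.

**Lemma 1.** There are constants $\delta$ and $M$, and for large $N$ contours $C$ given by functions $c_N$, with the following properties.

(a) The conditions (11) hold, and $-M\le c_N(0)\le\alpha-1$.

(b) $|\Phi_N|\le M/(1+y^2)$ on $C_+$, and $|\Phi_N|^{-1}\le M/(1+y^2)$ on $C_-$.

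(c) For each $N$, the function $\Phi_N$ satisfies conditions (i)–(iii) of Section II.

(d) $c_N\to c_\infty$ everywhere and $c_N'\to c_\infty'$ almost everywhere, where $c_\infty$ defines a contour and $c_\infty(y)\to-x/t$ as $|y|\to\infty$.

**Proof.** Write $y=\operatorname{Im}z$ and $g=\Phi_N'/\Phi_N$. Except in the verification of (c), implied constants depend only on $t,x,A,u$.

In the region $|y|\ge1$, $|\operatorname{Re}z|\le|y|$ we have $\psi(a\pm z)=\log(b\pm z)+O(a^{-2})$ and $\psi(-2z)-\psi(\alpha-z)=O(1)$. Hence
$$g(z)=-\frac{n+m}2\log\Big(1-\frac{z^2}{b^2}\Big)+\frac{n-m}2\log\frac{b+z}{b-z}+O(1).\tag{14}$$
Set
$$\mu=\min(|y|,b),\qquad\Lambda=\frac{n+m}2\log\Big(1+\frac{y^2}{b^2}\Big).$$
Then $\mu^2=O(\Lambda)$ and $\Lambda=O(\mu|y|)$, and the second term of (14) is $O(\mu)$.

Let $\varepsilon$ be small and $Y$ large, and suppose $b\ge Y$. In the region
$$\Sigma:\qquad|y|\ge Y,\qquad|\operatorname{Re}z|\le\varepsilon|y|$$
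we have $-z^2=y^2(1+O(\varepsilon))$, and so
$$g(z)=-\Lambda\,\big(1+O(\varepsilon+Y^{-1})\big).\tag{15}$$
In particular $|\Phi_N|$ decreases from left to right along each horizontal segment of $\Sigma$.

On the imaginary axis (14) gives
$$\frac d{dy}\log|\Phi_N(iy)|=-(n-m)\arctan\frac yb+O(1).$$
By (13), $\log|\Phi_N(\pm i)|$ is bounded. Since $x>0$, it follows that $-\log|\Phi_N(iy)|$ lies between two positive multiples of $\mu|y|$ when $|y|\ge Y$.

Now take $Y$ large compared with $1/\varepsilon$. Because $\mu|y|/\Lambda=O(|y|/Y)$, we conclude from (15) that each horizontal segment of $\Sigma$ contains exactly one point $\ell_N(y)+iy$ at which $|\Phi_N|=1$. The function $\ell_N$ is even, and $-\ell_N$ lies between two positive multiples of $\mu|y|/\Lambda$. So for some $c_0>0$ independent of $N$,
$$-\varepsilon|y|/2\le\ell_N(y)\le-c_0 .$$
By the implicit function theorem,
$$\ell_N'=\frac{\operatorname{Im}g}{\operatorname{Re}g}=O(\varepsilon+Y^{-1}).$$
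Fix $\varepsilon$ and then $Y$ so that $|\ell_N'|\le\kappa/2$, so that $\operatorname{Re}g\le-\Lambda/2$ in $\Sigma$, and so that $\varepsilon Y\ge4$. Define
$$c_N(y)=\min\Big\{\ell_N\big(\max(|y|,Y)\big),\ \ \alpha-1+\kappa|y|\Big\},\qquad\delta=\min(\kappa,\,c_0/3).$$
Then (a) holds, and $c_N=\ell_N$ for $|y|\ge Y':=\max(Y,|\alpha-1|/\kappa)$.

For $|y|\ge Y'$ the two quantities in (b) are at most $e^{-\delta\Lambda/2}$. The expression $b^2\log(1+y^2/b^2)$ increases with $b$. So for any fixed $b_0$ and all large $N$,
$$\Lambda\ge\tfrac14\,t\,b_0^2\log(1+y^2/b_0^2).$$
Taking $\delta tb_0^2\ge8$ gives (b) for these $y$. For $|y|\le Y'$ the contours $C_\pm$ stay in a fixed compact subset of the open left half-plane that is disjoint from $[\alpha,\infty)$. There (b) follows from (13).

For (c), condition (i) follows from (b) and the monotonicity of $|\Phi_N|$ in $\Sigma$. On $L$ we have $\Phi_N\to0$, by Stirling's formula and the fact that $n>m$. For large $|y|$ both $L$ and $C_+$ lie in $\Sigma$, so monotonicity gives (ii) as well. Condition (iii) is read off from
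$$\frac{\Phi_N(z)}{\Phi_N(z-1)}=\frac{\lambda\,(-2z)^{1/2}\,(1-2z)^{1/2}}{(a-z)^n\,(z+a-1)^m\,(\alpha-z)} .$$

Finally, by (13) the estimates in $\Sigma$ pass to $\Phi_\infty$, with $\Lambda=ty^2/2$. So $\ell_N$ and $\ell_N'$ converge to the corresponding functions $\ell_\infty$ and $\ell_\infty'$. For $y>0$ the two functions in the minimum have different slopes, so they are equal at no more than one point. For bounded real $r$ and large $|y|$,
$$\log|\Phi_\infty(r+iy)|=-(tr+x)\,y^2/2+O(\log|y|),$$
so $\ell_\infty(y)\to-x/t$. This gives (d). ∎

**Lemma 2.** For large $N$, with the contours of Lemma 1,
$$\mathbb E\,e^{-\lambda Z_{n,m}}=\sum_{k\ge0}T_k[\Phi_N;e^Q].$$

**Proof.** Write $\rho=\rho_{F_N}$. In integrals against $\rho$, the functions $p$, $Q$ and $\tilde Q$ are taken with $k=m$ and all $w_i=-a$. In that case (10) reads
$$e^Q=\Gamma(2a)^{m^2/2}\prod_{i<j}\Gamma(-z_i-z_j)\prod_i\frac{\Gamma(-2z_i)^{1/2}}{\Gamma(a-z_i)^m}.$$
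Comparing with (1), we see that
$$\mathbb E\,e^{-\lambda Z_{n,m}}=\int_{L^m}e^Q\,d\rho .\tag{16}$$

We first check absolute convergence on both sides. By (10) and Stirling's formula, the density of $e^{\tilde Q}\,d|\rho|$ is at most a polynomial times
$$\exp\Big(\frac\pi2\sum_{i<j}|y_i-y_j|-\frac{\pi n}2\sum_i|y_i|\Big).$$
By (9) this is integrable. On the other side, Proposition 4 and Lemma 1(b) give
$$\frac1{k!^2}\int_{C_-^k}\int_{C_+^k}|D_k|\,e^{\tilde Q}\prod_i\left|\frac{\Phi_N(z_i)}{\Phi_N(w_i)}\right|\,|dz|\,|dw|\le\frac{M_1^k}{k!^2},\tag{17}$$
with $M_1$ independent of $k$ and $N$.

Next let $s_1,\dots,s_q>0$ and $r_1,\dots,r_q\in\mathbb C$, and put
$$\phi(z)=\sum_lr_l\,e^{s_lz}.$$
This function is bounded and analytic in the left half-plane. So $\Phi_Ne^\phi$ satisfies (i)–(iii).

Deform $c_N$ linearly to $\min\big(c_N,\,-a+\frac12+|y|\big)$. Only a bounded part of the contour moves. During the deformation $C_+$ stays in the left half-plane and crosses the real axis to the left of $\alpha$, while $C_-$ crosses it to the right of $-a$. So no $T_k[\Phi_Ne^\phi;1]$ changes. The new contour crosses the real axis at $-a+\frac12$, and we may apply (7) and Proposition 2 with $F=F_Ne^\phi$. Returning to the original contour, we obtain
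$$\int_{L^m}e^{\sum_lr_l\,p(s_l)}\,d\rho=\sum_{k\ge0}T_k\Big[\Phi_N;\,e^{\sum_lr_l\,p(s_l)}\Big].$$

Since $|p|\le2k$, the bound (17) lets us differentiate once in each $r_l$ at $r=0$. Taking the $s_l$ equal in pairs, we get for every $j\ge0$
$$\int_{L^m}p(s_1)^2\cdots p(s_j)^2\,d\rho=\sum_{k\ge0}T_k\big[\Phi_N;\,p(s_1)^2\cdots p(s_j)^2\big].$$
Integrate in each $s_l$ against $ds/\big(2s(1-e^{-s})\big)$, divide by $j!$, and sum over $j$. On both sides this produces $e^Q$. With absolute values inserted it produces $e^{\tilde Q}$, so the two convergence statements above justify all the interchanges. The lemma now follows from (16). ∎

**Proof of Theorem 1.** Let $N\to\infty$ in Lemma 2. By (3) the left side tends to $\mathbb E\,e^{-uZ(t,x)}$.

On the right side, parametrize the contours by the imaginary parts $y_1,\dots,y_{2k}$ of the variables. By Proposition 4 and Lemma 1(b), the $k$th integrand is bounded by
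$$\frac{M_2^k}{k!^2}\prod_{i=1}^{2k}\frac1{1+y_i^2},$$
with $M_2$ independent of $k$ and $N$. It converges almost everywhere, by (13) and Lemma 1(d). Dominated convergence shows that the right side tends to $\sum_kT_k[\Phi_\infty;e^Q]$, taken with the contour $c_\infty$. By (10) this is the right side of (4). So (4) holds for $u>0$ and one admissible pair $(c,\delta)$.

The admissible pairs form a convex set. For any of them, $G$ on $C_+$ and $1/G$ on $C_-$ are $O(e^{-t\delta y^2/4})$. For fixed $k$ the factor $D_kH_k$ grows at most exponentially. These bounds persist, with a smaller constant in the exponent, under small horizontal displacements of the variables, and they are uniform along a segment of admissible pairs. So each integral converges absolutely and, by the deformation argument of Section II, does not depend on the pair. This remains true for complex $u$, since $u^z$ grows at most exponentially in $y$.

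Choose an admissible pair satisfying (11). Proposition 4 then bounds the $k$th term by $M^k/k!^2$, locally uniformly in $u$. So both sides of (4) are analytic for $\operatorname{Re}u>0$, and the identity extends to that half-plane. ∎

**Remark.** The assumption $x>0$ is what puts the curve $|\Phi_N|=1$ strictly inside the left half-plane, where $Q$ is defined. The argument does not cover $x=0$, the case treated by other methods in [5, 16, 21].

## IV. Proof of Theorem 2

Let $\sigma=(t/2)^{1/3}$, and let $Y_t$ be the random variable in the statement. In Theorem 1 take
$$x=vt,\qquad u=\exp\big(t/24+v^2t/2-\sigma s\big).$$
The left side of (4) becomes $\mathbb E\exp\big(-e^{\sigma(Y_t-s)}\big)$. As $\sigma\to\infty$ the function $\exp(-e^{\sigma r})$ tends to the indicator of $r<0$, uniformly outside any neighborhood of zero. Since $F_2$ and $F_1^2$ are continuous, it is enough to show that the right side of (4) tends to the stated limit for each $s$.

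Substitute
$$z=-v+\zeta/\sigma,\qquad w=-v+\eta/\sigma .$$
Take $\delta=1/\sigma$, and let $C$ be the image of the fixed contour
$$\operatorname{Re}\zeta=\min\big(0,\ \kappa|\operatorname{Im}\zeta|-2\big).$$
For large $t$ this choice satisfies (11). It is admissible in Theorem 1 because $-v\le\alpha$. The variables $\zeta$ and $\eta$ run over the translates of the fixed contour by $+1$ and $-1$.

Up to a constant factor,
$$\Phi_\infty(z)=e^{\zeta^3/3-s\zeta}\,\Theta_\alpha(z),\qquad\Theta_\alpha(z)=\frac{\Gamma(\alpha-z)}{\Gamma(-2z)^{1/2}} .$$
If $v>-\alpha$, then $\Theta_\alpha$ and its reciprocal are analytic and of at most polynomial growth in a fixed vertical strip about $-v$. If $v=-\alpha$, the same is true of $\Theta_{\alpha+1}$, and
$$\frac{\Theta_\alpha(z)}{\Theta_\alpha(w)}=\frac\eta\zeta\cdot\frac{\Theta_{\alpha+1}(z)}{\Theta_{\alpha+1}(w)} .$$
So in both cases $\Theta_\alpha(z)/\Theta_\alpha(w)$ is bounded by a fixed polynomial in $|\zeta|$ and $|\eta|$. It converges to $(\eta/\zeta)^\iota$, where $\iota=0$ in the first case and $\iota=1$ in the second.

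The Jacobian of the substitution is $\sigma^{-2k}$, and Proposition 4 gives
$$\sigma^{-2k}\,|D_k\,e^Q|\le4^k .$$
For fixed $\zeta_i$ and $\eta_i$, all $z_i$ and $w_i$ tend to $-v<0$. So $e^Q\to1$ by (10), and $\sigma^{-2k}D_k\to\det[1/(\zeta_i-\eta_j)]^2$. The factors $e^{\zeta^3/3-s\zeta}$ and $e^{-\eta^3/3+s\eta}$ have Gaussian decay on their contours. By dominated convergence the series tends to
$$\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int\!\!\int\det\left[\frac1{\zeta_i-\eta_j}\right]^2\prod_{i=1}^k\frac{e^{\zeta_i^3/3-s\zeta_i}}{e^{\eta_i^3/3-s\eta_i}}\Big(\frac{\eta_i}{\zeta_i}\Big)^{\iota}\,d\zeta\,d\eta .\tag{18}$$

Move the $\eta$-contour to the line $\operatorname{Re}\eta=-3$. Then $\operatorname{Re}(\zeta-\eta)\ge2$, and in one of the two determinants we may write
$$\frac{e^{-s(\zeta-\eta)}}{\zeta-\eta}=\int_s^\infty e^{-r(\zeta-\eta)}\,dr .$$
By Andréief's identity, (18) is then the Fredholm series of $\det(I-K)$ on $(s,\infty)$, where
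$$K(r,r')=\int\!\!\int\frac{e^{\zeta^3/3-r\zeta}}{e^{\eta^3/3-r'\eta}}\Big(\frac\eta\zeta\Big)^{\iota}\,\frac{d\zeta\,d\eta}{\zeta-\eta}.$$
For $\iota=0$ this is the Airy kernel, and the determinant is $F_2(s)$.

For $\iota=1$ we use
$$\frac{\eta}{\zeta(\zeta-\eta)}=\frac1{\zeta-\eta}-\frac1\zeta .$$
The $\zeta$-contour passes to the left of zero, so
$$K(r,r')=K_{\rm Airy}(r,r')+\Big(1-\int_r^\infty{\rm Ai}(y)\,dy\Big)\,{\rm Ai}(r').$$
The Fredholm determinant of this kernel on $(s,\infty)$ is $F_1(s)^2$; see [3]. ∎
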